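\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ah}{\widehat{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
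\DeclareMathOperator{\Div}{div}

\title{The embedded Nash problem for surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the embedded Nash problem for complex threefolds, singular or not, in terms of discrepancies on a minimal model of a cyclic cover. The criterion fails in every higher dimension. For surfaces, we remove the admissibility hypothesis from \cite[Theorem 3.4]{dlB}, extend that theorem to all subschemes and all characteristics, and prove the disjointness conjecture \cite[Conjecture 3.13]{dlB}.
\end{abstract}

\maketitle

\section{Introduction}

Consider a variety $X$, a closed subscheme $Z$ with smooth complement, and a closed subset $\Sigma\subseteq Z$. The arcs that start in $\Sigma$ and have order exactly $m\geq1$ along $Z$ form the contact locus $\X_m$. Each irreducible component of $\X_m$ determines a divisorial valuation. The \emph{embedded Nash problem}, raised by Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}, asks which valuations occur.

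For a reduced divisor in a smooth variety, Budur, de la Bodega, de Lorenzo Poza, Fern\'andez de Bobadilla and Pe{\l}ka obtained some of the components from dlt models \cite[Theorem 1.13]{BdlB}. Complete answers are known for toric ideals \cite{Is04}, hyperplane arrangements \cite{BT}, plane branches \cite[Theorem 1.22]{BdlB} (see \cite{BL} for further work on plane curves) and semihomogeneous singularities \cite{LH}. The general problem is recorded as open in \cite{BBNV}. De la Bodega \cite{dlB} extended the question to singular $X$. He answered it for a Cartier divisor on a complex surface, with $\Sigma$ a point, provided the resolution satisfies a divisibility condition called admissibility. He also conjectured that on a surface the components never meet.

We prove three theorems, in each of which $Z$ and $\Sigma$ are arbitrary. The main one, Theorem \ref{threefold}, solves the problem for complex threefolds. In the basic case where $X$ is affine and $Z=\Sigma=\{f=0\}$, let $W$ be a terminal minimal model over $\{z^m=f\}\subset X\times\A^1$. Then \emph{the components of $\X_m$ correspond to the $\mu_m$-orbits of divisors over $W$ that have discrepancy less than one and along which $z$ has order one}. To our knowledge this is new already for $X=\CC^3$. The restriction on the dimension is sharp: for every $d\geq4$ the criterion fails for an isolated hypersurface singularity in $\CC^d$. In those dimensions we show that the criterion is sufficient, and that it is necessary when $W$ is a local complete intersection, but we do not solve the problem in general.

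The second, Theorem \ref{surface}, reads the components off the dual graph for every surface, in any characteristic and without admissibility. The third, Theorem \ref{disjoint}, shows that on a surface the components are disjoint whenever the characteristic does not divide $m$. Over $\CC$ this proves de la Bodega's conjecture. Disjointness fails for every $m$ divisible by the characteristic, and it fails for threefolds.

The arguments are algebraic, as was anticipated in \cite{dlB} by analogy with the work of de Fernex and Docampo on the classical Nash problem \cite{FD16}. Adjacencies are excluded by an inequality between weights of pluricanonical forms. On threefolds they are produced by counting equations, as Ein and Musta\c{t}\u{a} do for complete intersections \cite{EM}. We apply this count to twisted arcs in the sense of Denef and Loeser \cite{DL02}, and the classification of terminal singularities makes the two estimates match. The disjointness theorem is a local analogue of a theorem of Liu and Tong on N\'eron models of curves \cite{LT}.

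\section{Embedded Nash problem}

Let $k$ be an algebraically closed field. A \textbf{triple} $(X,Z,\Sigma)$ consists of a separated $k$-scheme $X$ of finite type, a closed subscheme $Z$ such that $X-Z$ is smooth of pure dimension $d$, and a closed subset $\Sigma\subseteq Z$. We always assume that $k=\CC$ or $d=2$, so that resolutions exist. Birational notions refer to the reduced closure of $X-Z$, which may be reducible.

\subsection{Contact loci and maximal divisorial sets}
We keep the notation of \cite[\S2]{dlB}. The $m$-contact locus is the locally closed subset
\[
\X_m=\{\gamma\in\mathcal{L}(X)\mid \gamma\cdot Z=m,\ \gamma(0)\in\Sigma\}
\]
of the arc space. We write $\X_m(X,f)$ when $Z$ and $\Sigma$ are both cut out by a function $f$.

An embedded resolution $h:Y\to X$ is a proper birational morphism from a smooth scheme, which is an isomorphism over $X-Z$, such that $Z_Y\coloneqq h^{-1}(Z)=\sum_{E\in\EE}N_EE$ and the set $h^{-1}(\Sigma)$ are divisors with simple normal crossings. It is \textbf{$m$-separating} if $N_E+N_{E'}>m$ whenever $E\neq E'$ meet. This can be achieved by blowing up intersections \cite[Lemma 2.9]{BBLN}. An \textbf{$m$-divisor} is an $E\in\EE$ with $h(E)\subseteq\Sigma$ and $N_E\mid m$. Let $E^\circ$ be the part of $E$ outside the other members of $\EE$. If $h$ is $m$-separating, then $\X_m$ is the disjoint union, over the $m$-divisors $E$, of the irreducible sets $\X_{m,E}$ of arcs whose lift is based in $E^\circ$.

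For a divisorial valuation $v=q\val_E$, let $\gamma_v$ be the generic point of its maximal divisorial set \cite{Is08}. It is the image of the generic arc of order $q$ along $E$, and $v(g)=\ord_tg(\gamma_v)$ for every function $g$. We call $v$ an \textbf{$m$-valuation} if $\gamma_v\in\X_m$, and a \textbf{contact valuation} of $\X_m$ if $\gamma_v$ is the generic point of a component. The generic point of $\X_{m,E}$ is $\gamma_{w_E}$, where $w_E=\frac{m}{N_E}\val_E$. So there are finitely many components, and each comes from a contact valuation. An $m$-valuation $v$ fails to be a contact valuation exactly when there is an \textbf{adjacency} $\gamma_v\in\overline{\{\gamma_w\}}$ with $w\neq v$ an $m$-valuation. One can then take $w$ among the $w_E$.

The \textbf{weight} of a rational section $\omega$ of $(\Omega^d)^{\otimes r}$ at $v=q\val_E$ is
\[
\wt_\omega(v)\coloneqq q\left(1+\tfrac1r\ord_E\omega\right),
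\]
cf.\ \cite{MN}. Suppose that $X\subseteq\A^N$. Write $[\gamma]_n\in\A^{nN}$ for an arc modulo $t^n$, and let the dimension of a point mean that of its closure. We will use the formula
\begin{equation}\label{dimension}
\dim[\gamma_v]_n=nd-\ah(v)\quad\text{for }n\gg0,
\qquad\text{where }\ah(v)\coloneqq\min_{|J|=d}\wt_{dx_J}(v)
\end{equation}
is the Mather log discrepancy. It is proved in \cite[\S3]{FEI} over $\CC$, and in \cite{FD20} over any perfect field.

\subsection{Lifting jets}\label{S-lifting}
Let $X\subseteq\A^N$ be defined by the ideal $I=(G_1,\dots,G_c)$, and let $Z$ and $\Sigma$ be cut out by a polynomial $f$. The first lemma is a special case of Elkik's approximation theorem \cite{El}. The second is a form of \cite[Lemma 4.1]{DL99}.

\begin{lemma}\label{newton}
There is an integer $e\geq m$ with the following property. Let $B$ be a $k$-algebra, let $n>2e$, and let $\gamma\in B\ps{t}^N$ satisfy $f(\gamma)\in t^mB\ps{t}^\times$ and $G(\gamma)\equiv0\bmod t^n$. Then $\gamma$ is congruent modulo $t^{n-e}$ to a point of $X(B\ps{t})$.
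\end{lemma}
\begin{proof}
By smoothness, the ring map $(k[x]/I^2)_f\to(k[x]/I)_f$ has a section. So there are $b\geq1$ and $q_1,\dots,q_N\in f^{-b}I$ with $G_l(x-q)\in f^{-b}I^2$ for all $l$. Put $e=bm$. Then $\gamma'=\gamma-q(\gamma)$ satisfies $\gamma'\equiv\gamma\bmod t^{n-e}$ and $G(\gamma')\equiv0\bmod t^{2n-e}$, and $f(\gamma')$ is still $t^m$ times a unit. Iterate and pass to the limit.
\end{proof}

Let $v$ be an $m$-valuation and $K$ an algebraic closure of the residue field of $\gamma_v$. The kernel $T_v$ of the Jacobian matrix $dG(\gamma_v)$ is a direct summand of $K\ps{t}^N$ of rank $d$. Let $K_n\subseteq K$ be the algebraic closure of the residue field of $[\gamma_v]_n$, so that $K=\bigcup_nK_n$.

\begin{lemma}\label{fibre}
Fix $\ell\geq1$ and put $P_v=T_v/t^\ell T_v$. For $n\gg0$, the affine space $[\gamma_v]_{n+\ell}+t^nP_v$ is defined over $K_n$, and $[\gamma_v]_{n+\ell}$ is a generic point of it over $K_n$.
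\end{lemma}
\begin{proof}
We have $G(\gamma_v+t^n\xi)\equiv t^n\,dG(\gamma_v)\xi\bmod t^{2n}$. If $\xi\in T_v$, then $\gamma_v+t^n\xi$ agrees modulo $t^{n+\ell}$ with an arc of $X$, by Lemma \ref{newton}. Conversely, if $\gamma_v+t^n\xi$ is an arc of $X$, then the Smith normal form of $dG(\gamma_v)$ shows that $\xi\in T_v+t^\ell K\ps{t}^N$ for $n\gg0$. So the affine space consists of the truncations of the $K$-arcs congruent to $\gamma_v$ modulo $t^n$. It is therefore stable under $\operatorname{Aut}(K/K_n)$, hence defined over $K_n$. Its dimension is $\ell d$, which by \eqref{dimension} is the transcendence degree of $[\gamma_v]_{n+\ell}$ over $K_n$.
\end{proof}

\subsection{A numerical necessary condition for adjacencies}

\begin{proposition}\label{weight}
Let $(X,Z,\Sigma)$ be a triple with $X$ affine, and let $v\neq w$ be $m$-valuations with $\gamma_v\in\overline{\{\gamma_w\}}$. Let $\omega$ be a section of $(\Omega^d)^{\otimes r}$ over $X-Z$ which is nonzero on the component carrying $v$ and $w$. Then
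\[
\wt_\omega(v)\geq\wt_\omega(w)+1.
\]
\end{proposition}
\begin{proof}
Choose $f$ in the ideal of $Z$ with $v(f)=m$. Then $m\leq w(f)\leq v(f)$, so we may work in the setting of \S\ref{S-lifting}. Multiplying $\omega$ by a power of $f$ shifts both weights equally. Hence we may assume that $\omega$ is the restriction of a polynomial section $\Theta$ of $\operatorname{Sym}^r\Omega^d_{\A^N}$.

Let $o(v)$ be the order in $t$ of $\Theta_{\gamma_v}(\xi_1\wedge\dots\wedge\xi_d)$ for a basis $\xi_1,\dots,\xi_d$ of $T_v$, and define $o(w)$ in the same way. Some $dx_J$ takes a unit value on this basis. That form computes $\ah(v)$, and $v(\omega/dx_J^{\otimes r})=o(v)$. Thus
\begin{equation}\label{split}
\wt_\omega(v)=\ah(v)+o(v)/r,\qquad \wt_\omega(w)=\ah(w)+o(w)/r.
\end{equation}

Fix $\ell>o(w)$. We will compare $P_v$ with a limit of $P_w$. Let $L$ be the residue field of $\gamma_w$. By \cite[Theorem 5.21]{AM}, there are a valuation ring $O$ of $L$ containing the coefficients of $\gamma_w$, and a homomorphism $O\to K$ sending them to those of $\gamma_v$. The space $P_w$ is defined over $L$. The module $P_O=P_w\cap(O[t]/t^\ell)^N$ is stable under $t$, and it is a direct summand of rank $\ell d$ over $O$ because the quotient is finitely generated and torsion-free. Therefore $P=P_O\otimes_OK$ is a $K[t]$-submodule of $(K[t]/t^\ell)^N$ of dimension $\ell d$. Put
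\[
\delta\coloneqq\dim(P_v+P)/P_v=\dim P_v/(P_v\cap P).
\]

The expression $\Theta_{\gamma_w}(\xi_1\wedge\dots\wedge\xi_d)$ vanishes identically modulo $t^{o(w)}$ for $\xi_i\in P_w$. By specialization, the same holds for $\Theta_{\gamma_v}$ and $\xi_i\in P$. The preimage of $P_v\cap P$ in $T_v$ is a submodule of colength $\delta$, and on a basis of it $\Theta_{\gamma_v}$ has order $o(v)+r\delta$. Hence
\begin{equation}\label{first}
o(v)+r\delta\geq o(w).
\end{equation}

Now take $n$ so large that Lemma \ref{fibre} and \eqref{dimension} hold for $v$ and $w$, that $P$ is defined over $K_n$, and that $[\gamma_v]_n\neq[\gamma_w]_n$. Let $S$ be the closure of $[\gamma_w]_{n+\ell}$. By Lemma \ref{fibre}, $S$ contains $[\gamma_w]_{n+\ell}+t^nP_w$. So it also contains the specialization $[\gamma_v]_{n+\ell}+t^nP$. Let $\zeta$ be the generic point of the latter over $K$. By Lemma \ref{fibre} again, $\zeta$ is a generic point of $[\gamma_v]_{n+\ell}+t^n(P_v+P)$ over $K_n$. As a point of $S$, it thus has dimension $nd-\ah(v)+\ell d+\delta$. It is not the generic point of $S$, since $[\zeta]_n=[\gamma_v]_n$. As $\dim S=(n+\ell)d-\ah(w)$, we get
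\begin{equation}\label{second}
\ah(v)\geq\ah(w)+\delta+1.
\end{equation}
The proposition follows from \eqref{split}, \eqref{first} and \eqref{second}.
\end{proof}

\subsection{Complete intersections}

\begin{proposition}\label{ci}
In the setting of \S\ref{S-lifting}, assume that $c=N-d$. Let $\eta$ be the residue form on $X-Z$, defined by $\eta\wedge dG_1\wedge\dots\wedge dG_c=dx_1\wedge\dots\wedge dx_N$. Then every contact valuation $v$ of $\X_m(X,f)$ satisfies $\wt_\eta(v)\leq m$.
\end{proposition}
\begin{proof}
Let $j$ be the least value of $v$ on the maximal minors of $dG$. Up to sign these minors are the quotients $dx_J/\eta$, so $\ah(v)=\wt_\eta(v)+j$. Fix $\ell\geq\max\{j,e\}$ and $n\gg\ell$.

Inside $\A^{(n+\ell)N}$, consider the jets $\gamma$ with $G(\gamma)\equiv0\bmod t^{n+\ell}$ and $\ord_tf(\gamma)=m$. They form an open part of the zero set of $(n+\ell)c+m$ equations. Let $\zeta$ be the generic point of a component through $[\gamma_v]_{n+\ell}$. Then $\dim\zeta\geq(n+\ell)d-m$.

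By Lemma \ref{newton}, $[\zeta]_n$ lifts to $\X_m$. So it lies in the closure of $[\gamma_w]_n$ for some contact valuation $w$, and then so does $[\gamma_v]_n$. For $n\gg0$ this forces $w=v$, since there are finitely many contact valuations and no adjacencies among them. Thus $[\zeta]_n=[\gamma_v]_n$. The jets of $X$ over $[\gamma_v]_n$ are the $\gamma_v+t^n\xi$ with $dG(\gamma_v)\xi\equiv0\bmod t^\ell$. By the Smith normal form, they form a space of dimension $\ell d+j$. Therefore
\[
(n+\ell)d-m\leq\dim\zeta\leq nd-\ah(v)+\ell d+j,
\]
which is the assertion.
\end{proof}

\subsection{Reduction to contact order one}\label{S-cover}
Assume that $m\neq0$ in $k$. Let $\Spec A\subseteq X$ be an open subset, $\mathfrak a\subseteq A$ the ideal of $Z$, and $\mathfrak s\subseteq A$ any ideal whose zero set is $\Sigma\cap\Spec A$. For $f\in\mathfrak a$, let $\UU_f$ be the set of arcs of $\X_m$ that lie in $\Spec A$ and along which $f$ has order $m$. These sets form an open cover of $\X_m$. Define
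\[
V_f\coloneqq\Spec A\left[z,\ \mathfrak a/z^m,\ \mathfrak s/z\right],
\]
where the algebra is generated inside $A_f[z]/(z^m-f)$. The group $\mu_m$ acts on $V_f$. The open set $\{z\neq0\}$ is \'etale over $\Spec A_f$, hence smooth. If $X=\Spec A$ is a variety and $\mathfrak a=\mathfrak s=(f)$, then $\UU_f=\X_m$ and $V_f=\{z^m=f\}$.

\begin{lemma}\label{cover}
The components of $\UU_f$ correspond to the $\mu_m$-orbits of components of $\X_1(V_f,z)$, and their contact valuations correspond by restriction. If the components of $\X_1(V_f,z)$ are pairwise disjoint, so are those of $\UU_f$.
\end{lemma}
\begin{proof}
The projection maps $\X_1(V_f,z)$ into $\UU_f$. Give both sets their reduced structure, and let $\gamma$ be a point of $\UU_f$ with values in a reduced ring $B$. It maps $\mathfrak a$ into $t^mB\ps{t}$, $\mathfrak s$ into $tB\ps{t}$, and $f$ to $t^mu$ with $u$ a unit. Its lifts to $\X_1(V_f,z)$ are therefore given by the $m$-th roots of $u$, that is, by those of $u(0)$. So $\X_1(V_f,z)\to\UU_f$ is a $\mu_m$-torsor. In particular it is finite \'etale and its fibres are orbits, which gives all the assertions.
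\end{proof}

\section{The case of threefolds}

In this section $k=\CC$. By \S\ref{S-cover}, it is enough to find the components of $\X_m$ that meet a given $\UU_f$. Let $W\to V_f$ be a \textbf{minimal model}, that is, a projective birational morphism such that $W$ has terminal singularities and $K_W$ is nef over $V_f$. It exists in all dimensions \cite{BCHM}. By the negativity lemma, it is an isomorphism over the smooth open set $\{z\neq0\}$.

Write $a(F,W)$ for the discrepancy of a prime divisor $F$ over $W$, with $a(F,W)=0$ if $F$ lies on $W$. Set
\[
\DD(W)\coloneqq\{F\mid\val_F(z)=1\text{ and }a(F,W)<1\}.
\]
This set contains the components of multiplicity one of $\Div z$ on $W$. Its other members are exceptional, and are centred at points where $K_W$ is not Cartier.

\begin{theorem}\label{threefold}
Let $(X,Z,\Sigma)$ be a complex triple of dimension $d\leq3$, and let $m\geq1$. The irreducible components of $\X_m$ that meet $\UU_f$ are in bijection with $\DD(W)/\mu_m$. The contact valuation attached to $F\in\DD(W)$ is the restriction of $\val_F$ to $X$. The same holds in any dimension if $W$ is a local complete intersection.
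\end{theorem}

By Lemma \ref{cover}, we must show that the contact valuations of $\X_1(V_f,z)$ are the $\val_F$ with $F\in\DD(W)$. This also shows that $\mu_m$ acts on $\DD(W)$. A divisorial valuation $q\val_F$ taking the value one on $z$ has $q=1$. So the theorem follows from Propositions \ref{3-allowed} and \ref{3-forbidden}.

\subsection{Allowed adjacencies}
We need the classification of terminal threefold singularities, see \cite{Mo} and \cite[\S\S3, 5, 6]{Re}. They are isolated, and those of index one are hypersurface singularities. Near a point $p$ of index $r>1$ we have $W=\widetilde W/\mu_r$, where $\mu_r$ acts freely outside the unique point over $p$. We say that an eigenfunction has degree $i\in\Z/r$ if $\zeta\in\mu_r$ multiplies it by $\zeta^i$. The germ of $\widetilde W$ is equivariantly isomorphic to a hypersurface in $\CC^4$, possibly smooth, such that
\begin{equation}\label{mori}
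\begin{gathered}
\text{the coordinates have degrees $a,-a,b,c$ with $a,b\in(\Z/r)^\times$,}\\
\text{and the equation has degree $c$.}
\end{gathered}
\end{equation}
One can take $c=0$ except in type $cAx/4$, where $(a,-a,b,c)=(1,3,1,2)$.

\begin{proposition}\label{3-allowed}
Suppose that $d\leq3$ or that $W$ is a local complete intersection. If $v=\val_F$ is a contact valuation of $\X_1(V_f,z)$, then $a(F,W)<1$.
\end{proposition}
\begin{proof}
An adjacency on $W$ projects to one on $V_f$, so $v$ is a contact valuation of $\X_1(W,z)$. We may shrink $W$ around the centre $p$ of $v$. If $W$ is a local complete intersection at $p$, we may assume that it is a complete intersection in an affine space. The residue form then generates $K_W$, and Proposition \ref{ci} gives $1+a(F,W)\leq1$. It remains to treat a threefold point $p$ of index $r>1$.

After shrinking, we can write
\[
\widetilde W=\{G_1=\dots=G_{N-3}=0\}\subseteq\A^N,
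\]
with the origin over $p$ and with all $x_i$ and $G_l$ eigenfunctions. Indeed, embed $\widetilde W$ equivariantly, with ideal $I$, and lift a basis of eigenvectors of $I/\mathfrak mI$, where $\mathfrak m$ is the ideal of the origin. The lifts generate $I$ after inverting an invariant $u$ with $u(0)=1$. Then add a coordinate $x_0$ and the equation $(1+x_0)u=1$.

The kernel and cokernel of $I/\mathfrak mI\to\mathfrak m/\mathfrak m^2$, as representations of $\mu_r$, depend only on the complete local ring of $\widetilde W$ with its action. So \eqref{mori} gives the following equality in the group ring of $\Z/r$:
\begin{equation}\label{class}
\sum_i[\deg x_i]-\sum_l[\deg G_l]=[a]+[-a]+[b].
\end{equation}
Let $\eta$ be the residue form of $\widetilde W$. Then $\eta^{\otimes r}$ descends to a generator $\omega$ of $rK_W$.

Let $K$ be an algebraic closure of the residue field of $\gamma_v$. The arc $\gamma_v$ lifts to $\widetilde\gamma:\Spec K\ps{t^{1/r}}\to\widetilde W$. The substitution $t^{1/r}\mapsto\zeta t^{1/r}$ changes this lift by an element of $\mu_r$. Hence there is $j\in\Z/r$ such that $g(\widetilde\gamma)\in t^{j\deg g/r}K(\!(t)\!)$ for every eigenfunction $g$.

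\smallskip
\noindent\emph{Claim.} There are a scheme $V$, cut out in some $\A^{M}$ by $M-3$ equations, and a morphism $\psi:V\to W$, \'etale over $\{z\neq0\}$, such that $\gamma_v$ lifts to a $K$-arc of $V$ and the residue form $\eta_V$ satisfies
\begin{equation}\label{twist}
\eta_V^{\otimes r}=\pm z^{-r\kappa}\psi^*\omega\qquad\text{for some }0\leq\kappa<1.
\end{equation}

If $j=0$, take $V=\widetilde W$ and $\kappa=0$. Suppose that $j\neq0$. Let $\alpha_i,\epsilon_l\in(0,1]$ be congruent modulo $\Z$ to $j\deg x_i/r$ and $j\deg G_l/r$, respectively. Put
\[
\kappa\coloneqq\sum_i\alpha_i-\sum_l\epsilon_l-1.
\]
Both $ja$ and $jb$ are nonzero in $\Z/r$. So, by \eqref{class}, $\kappa$ is the fractional part of $jb/r$.

Let $\theta(x)$ be an invariant polynomial that restricts to $z$ on $\widetilde W$. It vanishes at the origin. Regard $z$ as a new variable and substitute $x_i=z^{\alpha_i}y_i$. Each nonconstant monomial of degree $i\in\Z/r$ acquires a positive power of $z$, with exponent congruent to $ji/r$ modulo $\Z$. Therefore
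\[
G_l'\coloneqq z^{-\epsilon_l}G_l(z^{\alpha}y),\qquad\theta'\coloneqq z^{-1}\theta(z^{\alpha}y)-1
\]
are polynomials in $z$ and $y$. Let $V\subseteq\A^{1+N}$ be defined by these $N-2$ equations. The substitution maps invariant polynomials into $\CC[z,y]$, and invariant elements of $(G_l)_l$ into $(G_l')_l$. It thus defines a morphism $\psi:V\to W$, which is compatible with $z$.

Over $\{z\neq0\}$, the substitution identifies $V$ with $\widetilde W$ once $z^{1/r}$ is adjoined to both. So $\psi$ is \'etale there. Along $V$ we have
\[
dG_l'=z^{-\epsilon_l}dG_l,\qquad d\theta'=z^{-1}d(\theta-z),\qquad dz\wedge dy=z^{-\sum\alpha_i}dz\wedge dx,
\]
where $dx$ and $dy$ are the standard volume forms. Hence $\eta_V=\pm z^{-\kappa}\eta$, which gives \eqref{twist}. Finally, choose an $r$-th root of $z(\gamma_v)$ in $t^{1/r}K\ps{t}$, and set $z=z(\gamma_v)$ and $y_i=x_i(\widetilde\gamma)/z(\gamma_v)^{\alpha_i}$. Each $y_i$ lies in $K(\!(t)\!)$ and has order greater than $-1$, so it lies in $K\ps{t}$. This is the required lift, and the claim is proved.

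\smallskip
Take a component of $\X_1(V,z)$ containing the lift, and let $v'$ be its contact valuation. The arc $\psi(\gamma_{v'})\in\X_1(W,z)$ specializes to $\gamma_v$, so it equals $\gamma_v$. Thus $v'$ extends $v$. The extension is unramified because $v'(z)=v(z)=1$, so it preserves the orders of pluricanonical forms. Proposition \ref{ci} now gives
\[
1\geq\wt_{\eta_V}(v')=\wt_\omega(v)-\kappa=1+a(F,W)-\kappa.
\]
Hence $a(F,W)\leq\kappa<1$.
\end{proof}

\subsection{Forbidden adjacencies}

\begin{proposition}\label{3-forbidden}
In any dimension, $\val_F$ is a contact valuation of $\X_1(V_f,z)$ for every $F\in\DD(W)$.
\end{proposition}
\begin{proof}
The divisor $K_W$ is nef and big over the affine scheme $V_f$. By the base point free theorem \cite[Theorem 3.24]{KM}, some Cartier multiple $rK_W$ is globally generated. Choose a section $\omega$ that generates it at the centre of $F$. Then $\wt_\omega(\val_F)=1+a(F,W)<2$. Since $W$ is terminal, every prime divisor $F'$ over $W$ has $\wt_\omega(\val_{F'})\geq1+a(F',W)\geq1$. Proposition \ref{weight}, applied to $V_f$, excludes every adjacency.
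\end{proof}

\subsection{Comparison with higher dimensions}
The next example shows that the exceptional members of $\DD(W)$ are needed in dimension three. It also shows that Theorem \ref{threefold} does not extend to any higher dimension.

\begin{example}
Let $d\geq3$, $X=\A^d$, $m=d$, and
\[
Z=\Sigma=\{f=0\},\qquad f=y^d+x_1^{2d}+\dots+x_{d-1}^{2d}.
\]
The arcs of $\X_m$ based outside the origin form an irreducible set of codimension $d$. Those based at the origin are the ones with $\ord_ty=1$, and they also form an irreducible set of codimension $d$. So $\X_m$ has two components.

Let $\pi:W\to\{z^d=f\}$ be the weighted blow-up in which the $x_i$ have weight $1$ and $y,z$ have weight $2$, and let $E$ be its exceptional divisor. Then $K_W=\pi^*K_{V_f}-(d-2)E$ is $\pi$-ample. The singularities of $W$ are $d$ points of type $\CC^d/\pm1$, so $W$ is a minimal model. The divisor of $z$ is $2E$ plus the strict transform $Z'$ of $\{z=0\}$. Blowing up the singular points resolves $W$, and produces $d$ conjugate divisors of discrepancy $d/2-1$ along which $z$ has order one. For $d=3$ they account for the second component. For $d\geq4$ we have $\DD(W)=\{Z'\}$, and the second component is missed.
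\end{example}

\section{The case of surfaces}

Now $d=2$ and $k$ has any characteristic. Let $h:Y\to X$ be an $m$-separating embedded resolution, and put $D=\sum_{E\in\EE}E$. The \textbf{valence} of $E\in\EE$ is the number of points of $E-E^\circ$. A curve $E$ contracted by $h$ has $Z_Y\cdot E\leq0$, because $\OO_Y(-Z_Y)$ is generated by functions from $X$. We call a contracted curve \textbf{neutral} if $Z_Y\cdot E=0$. When $Z$ is a Cartier divisor, all contracted curves are neutral. By negative definiteness, no connected component of $D$ consists only of neutral curves.

A \textbf{twig} is a chain $T=(E_1,\dots,E_l)$ of $l\geq1$ distinct neutral rational curves, where $E_1$ has valence one and the others have valence two. Its \textbf{root} is the unique curve $E_{l+1}\in\EE$ outside $T$ that meets $T$. An initial segment of a twig is again a twig. The root of a maximal twig is never a neutral rational curve of valence at most two. So it lies on no twig, and distinct maximal twigs are disjoint.

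Put $e_i=-E_i^2$, $n_0=0$ and $n_i=N_{E_i}/N_{E_1}$. Neutrality says that $n_{i-1}+n_{i+1}=e_in_i$ for $1\leq i\leq l$. So the $n_i$ are integers, and $n_T\coloneqq n_{l+1}$ is the determinant of $(-E_i\cdot E_j)_{i,j\leq l}$. We call $T$ \textbf{trivial} if $n_T=1$.

\begin{definition}
The resolution $h$ is \textbf{lean} if, on every neutral rational curve $E$ of valence at least three, at least three points of $E-E^\circ$ lie on no trivial twig with root $E$.
\end{definition}

\emph{Every triple has a lean $m$-separating resolution.} Indeed, a negative definite chain of determinant one contains a $(-1)$-curve, whose contraction leaves a shorter such chain. So a trivial twig can be blown down to a smooth point of its root. The ideal of $Z$ stays invertible, because the twig is neutral. If the root is contracted by $h$, the result is again an $m$-separating embedded resolution. Repeat until no such twig is left.

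\begin{theorem}\label{surface}
Let $(X,Z,\Sigma)$ be a triple of dimension two over any algebraically closed field, and let $h$ be a lean $m$-separating resolution. The irreducible components of $\X_m$ are the sets $\overline{\X_{m,E}}$, where $E$ runs over the $m$-divisors that lie on no twig whose root is an $m$-divisor.
\end{theorem}

\begin{theorem}\label{disjoint}
Fix $k$ and $m$. The irreducible components of $\X_m$ are pairwise disjoint for all triples of dimension two over $k$ if and only if $m\neq0$ in $k$.
\end{theorem}

Theorem \ref{surface} combines Propositions \ref{2-allowed} and \ref{2-forbidden}. Both use the following numbers attached to a twig. Let $b_0=1$ and $b_{l+1}=0$, and let $b_1,\dots,b_l\in\Q$ be the unique solution of $b_{i-1}+b_{i+1}=e_ib_i$. The divisor $B_T=\sum_{i=1}^lb_iE_i$ is Fujita's bark of $T$ \cite{Fu}. It satisfies $B_T\cdot E_i=(K_Y+D)\cdot E_i$ for $1\leq i\leq l$.

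The vectors $u_i=(n_i,b_i)$ satisfy $u_{i-1}+u_{i+1}=e_iu_i$. Hence any two consecutive ones form a basis of $\Lambda=\Z u_0+\Z u_1$, and $b_in_{i+1}-b_{i+1}n_i=1$. In particular $b_l=1/n_T$, and the rays through $u_0,\dots,u_{l+1}$ subdivide the positive quadrant $\sigma$, in this order, into a regular fan.

\begin{lemma}\label{steps}
Suppose that $T$ contains an $m$-divisor. As $i\in\{1,\dots,l+1\}$ increases through the indices with $N_{E_i}\mid m$, the numbers $\beta_i=mb_i/N_{E_i}$ decrease in steps of one, and the last lies in $[0,1)$.
\end{lemma}
\begin{proof}
The number $q=m/N_{E_1}$ is an integer, and $(q,\beta_i)=\frac{m}{N_{E_i}}u_i$ lies in $\Lambda$ when $N_{E_i}\mid m$. Conversely, a point of $\Lambda$ on the segment $\{q\}\times[0,\beta_1]$ equals $xu_i+yu_{i+1}$ for some $i\geq1$ and integers $x,y\geq0$. Then $xN_{E_i}+yN_{E_{i+1}}=m$, so $xy=0$ because $h$ is $m$-separating. Thus the $(q,\beta_i)$ are all the lattice points of the segment, and consecutive ones differ by $u_0=(0,1)$.
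\end{proof}

\subsection{Allowed adjacencies}
The next result extends \cite[Theorem 3.5]{dlB}. As there, the proof passes to a toric singularity.

\begin{proposition}\label{2-allowed}
If an $m$-divisor $E$ lies on a twig $T$ whose root $E'$ is an $m$-divisor, then $\X_{m,E}\subseteq\overline{\X_{m,E'}}$.
\end{proposition}
\begin{proof}
By \cite[Theorem 2.3]{Ar}, the chain $T$ contracts to a rational singularity $p$ of a normal surface $Y'$, and $h$ factors through $Y'$. Let $R=\widehat\OO_{Y',p}$ and $\widehat Y=Y\times_{Y'}\Spec R$. Choose a curve germ $E_0\subset\widehat Y$ transversal to $E_1$ at a point of $E_1^\circ$.

For $\lambda\in\Lambda^\vee$, the divisor $\sum_{i=0}^{l+1}\lambda(u_i)E_i$ has degree zero on each curve of $T$. By \cite[Theorem 12.1]{Li} it is the divisor of a rational function $\chi^\lambda$ on $\widehat Y$, which we can choose multiplicatively in $\lambda$. These functions map $\widehat Y$ to the toric surface of the fan above. The boundary curves pull back to the $E_i$. Each curve of $T$ maps isomorphically to its image, since the toric coordinate has one simple zero and one simple pole on it. So the formal neighbourhoods of the two chains are isomorphic, and $R=k\ps{\sigma^\vee\cap\Lambda^\vee}$ by the theorem on formal functions.

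Write $E=E_i$, and let $\gamma$ be the lift of $\gamma_{w_E}$ to $Y'$, with residue field $K$. Then $\ord_t\chi^\lambda(\gamma)=\lambda(q,\beta_i)$, where $q=m/N_{E_1}$. As $\beta_{l+1}=0$, Lemma \ref{steps} shows that $\beta_i$ is a positive integer. The formula
\[
\chi^\lambda\longmapsto\chi^\lambda(\gamma)\,(1+st^{-\beta_i})^{\lambda(u_0)}
=\text{unit}\cdot t^{\lambda(q,0)}(t^{\beta_i}+s)^{\lambda(u_0)}
\]
defines a local homomorphism $R\to K\ps{s,t}$. This is a family of arcs which equals $\gamma$ at $s=0$. Along its generic arc, the orders of the monomials are given by $(q,0)=\frac{m}{N_{E'}}u_{l+1}$. So that arc is based at the generic point of $E'$, has order $m/N_{E'}$ along $E'$, and maps into $\X_{m,E'}$.
\end{proof}

\subsection{Forbidden adjacencies}

\begin{proposition}\label{2-forbidden}
Suppose that $h$ is lean. If an $m$-divisor $E$ lies on no twig whose root is an $m$-divisor, then $w_E$ is a contact valuation.
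\end{proposition}
\begin{proof}
For a $\Q$-divisor $B$ supported on $D$ and a curve $C\in\EE$, let $\beta_C$ be $m/N_C$ times the coefficient of $C$ in $B$. We first find $B$ such that:
\begin{enumerate}
\item $(K_Y+D-B)\cdot C\geq0$ for every neutral curve $C$;
\item $\beta_E<1$, and $\beta_C\geq0$ for every $m$-divisor $C$.
\end{enumerate}

Start with $B=\sum B_T$, summed over the maximal twigs. The intersection number in (1) is zero if $C$ lies on a twig. Otherwise, by adjunction, it equals
\[
2g_C-2+\sum_{p\in C-C^\circ}c_p.
\]
Here $g_C$ is the genus of $C$, $c_p=1-1/n_T$ if $p$ lies on a twig $T$ with root $C$, and $c_p=1$ otherwise. This is nonnegative if $g_C>0$. Suppose that $C$ is rational. Some $c_p$ equals $1$, since the connected component of $C$ in $D$ is not entirely neutral. As $C$ lies on no twig, its valence is at least two, and if it is two then both $c_p$ equal $1$. If the valence is larger, leanness provides two more points with $c_p\geq1/2$. This proves (1).

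If $E$ lies on no twig, then $\beta_E=0$ and (2) holds. Suppose that $E$ lies on the maximal twig $T$, with root $R$. All of $T$ lies over $\Sigma$, and $E$ is the last $m$-divisor of $T\cup\{R\}$. By Lemma \ref{steps}, either (2) holds, or $\beta_E=1$ and $h(R)\not\subseteq\Sigma$. In the latter case $R$ is not contracted. The divisor $Z_T=\sum_{C\in T\cup\{R\}}N_CC$ then has degree zero on the curves of $T$, and nonnegative degree on the other contracted curves. Replacing $B$ by $B-\varepsilon Z_T$, for a small rational $\varepsilon>0$, achieves (1) and (2).

Now suppose that there is an adjacency $\gamma_{w_E}\in\overline{\{\gamma_{w_C}\}}$ for an $m$-divisor $C\neq E$. We may replace $X$ by an affine neighbourhood of the centre of $E$. By negative definiteness there is an $h$-ample divisor $H$ supported on $D$. For $\rho\gg0$ and every rational $\varepsilon'>0$, the divisor
\[
Q=K_Y+D-B-\rho Z_Y+\varepsilon'H
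\]
is positive on all contracted curves, hence ample. Choose a section of a multiple $rQ$ that does not vanish identically on $E$. It is an $r$-canonical form $\omega$, regular on $X-Z$. Writing $H_E$ and $H_C$ for the coefficients of $H$, we have
\[
\wt_\omega(w_E)=\beta_E+\rho m-\varepsilon'\frac{mH_E}{N_E},\qquad
\wt_\omega(w_C)\geq\beta_C+\rho m-\varepsilon'\frac{mH_C}{N_C}.
\]
For small $\varepsilon'$, condition (2) gives $\wt_\omega(w_E)<\wt_\omega(w_C)+1$. This contradicts Proposition \ref{weight}.
\end{proof}

\subsection{Disjointness of the components}
Assume that $m\neq0$ in $k$, and write $V_f=\Spec S$. Let $S'\subseteq S_z$ be the normalization of $S$, and let $W$ be the minimal resolution of $\Spec S'$. An arc of $\X_1(V_f,z)$ lifts to an arc of $W$ based at a smooth point of the scheme $\{z=0\}$. Hence $\X_1(V_f,z)$ is the disjoint union of irreducible sets $\X_{1,F}$, one for each component $F$ of multiplicity one of $\Div z$.

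\begin{proposition}\label{closed}
Each $\X_{1,F}$ is closed in $\X_1(V_f,z)$.
\end{proposition}
\begin{proof}
Suppose that the closure of $\X_{1,F}$ meets $\X_{1,F'}$. We will show that $F=F'$.

There is $g\in S_z$ with $\val_F(g)=0$ and $g|_F$ nonconstant. To find it, write a rational function with these two properties as $g_1/g_2$ with $g_i\in S$, and take one of the $g_i/z^{\val_F(g_i)}$. The polar part and the constant term of $g(\gamma)$ depend only on a truncation of $\gamma\in\X_1(V_f,z)$ of bounded order. So does the base point of the lift of $\gamma$ to $W$, because $W$ is the blow-up of an ideal of $S'$ containing a power of $z$.

For $n\gg0$, let $M$ be the closure of $[\X_{1,F}]_n$ among the jets along which $z$ has order one. On $M$ the polar part of $g$ vanishes, and the constant term is a nonconstant regular function $g_0$. The sets $[\X_{1,F}]_n$ and $[\X_{1,F'}]_n$ are constructible. So the first contains a dense open subset $M^\circ$ of $M$, and the second contains a closed point $\xi$ of $M$. Choose an irreducible curve in $M$ through $\xi$ and through two points of $M^\circ$ with different values of $g_0$. Parametrize a branch of it at $\xi$ by $k\ps{s}$, and apply Lemma \ref{newton}. We obtain a morphism
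\[
\alpha:\Spec k\ps{s,t}\longrightarrow V_f
\]
whose special arc lies in $\X_{1,F'}$ and whose generic arc lies in $\X_{1,F}$. Moreover $\alpha^*z$ is $t$ times a unit, and $\alpha^*g$ lies in $k\ps{s,t}$ and is nonconstant modulo $t$.

Let $V'$ be the normalization of $\Spec S[g]$. Then $\alpha$ factors through $V'$. Let $p\in V'$ be the image of the closed point, and let $R=\widehat\OO_{V',p}$, a normal domain of dimension two. The functions $z$ and $g-g(p)$ pull back to a system of parameters. Thus $R\to k\ps{s,t}$ is finite, and it is injective for dimension reasons.

We show that $R$ is regular, by the norm argument used for quotients of formal discs, cf.\ \cite[Appendice]{Ra}. The map $R\to k\ps{s,t}/(s)$ is surjective, since $z$ maps to a uniformizer. Let $\mathfrak p$ be its kernel, and let $y\in R$ be the norm of $s$. The divisor of $y$ is the push-forward of $\{s=0\}$, which is $\mathfrak p$ with multiplicity one. As $R$ is normal, $\mathfrak p=(y)$. So $R/(y)\cong k\ps{t}$, and $R$ is regular.

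Compactify $V'$ over $\Spec S'$ and resolve it without changing a neighbourhood of $p$. The result dominates the minimal resolution $W$. So $V'\dashrightarrow W$ is defined at $p$, and $\alpha$ lifts to $W$. The lift maps the generic point of $\{t=0\}$ into $F$. It therefore maps the closed point into $F\cap F'$. That image is a smooth point of $\{z=0\}$, so $F=F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
If $m\neq0$ in $k$, then Proposition \ref{closed} and Lemma \ref{cover} show that the components of each $\UU_f$ are disjoint. These open sets cover $\X_m$, so the components of $\X_m$ are disjoint.

Suppose instead that $k$ has characteristic $p$ and that $m=jp$. Let $C\subset X=\A^2$ be the curve $y^p=x^{p+1}$, and take $Z=jC$ and $\Sigma=C$. The arcs of $\X_m$ based outside the origin form an irreducible set of codimension $p$. Those based at the origin form an irreducible set, closed in $\X_m$, of codimension $2\leq p$. So neither set lies in the closure of the other, and $\X_m$ has two components. The family of arcs $(x,y)=(s^p,s^{p+1}+t)$ satisfies $y^p-x^{p+1}=t^p$. Hence both components contain the arc $(0,t)$.
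\end{proof}

\subsection{Comparison with the admissible case and with threefolds}
In \cite{dlB}, a resolution is called admissible if each curve $E$ of valence at least three has at least three neighbours whose multiplicities are not divisible by $N_E$. All multiplicities on a trivial twig are divisible by that of its root, so admissible resolutions are lean. Theorem \ref{surface} therefore contains \cite[Theorem 3.4]{dlB}. Theorem \ref{disjoint} for $k=\CC$ contains \cite[Conjecture 3.13]{dlB}.

Disjointness does not extend to threefolds. On $X=\{x_1x_2=x_3x_4\}$, an arc of $\X_1(X,x_1)$ is given by three series $x_1,x_3,x_4$ with $\ord_tx_1=1$ and $x_3(0)x_4(0)=0$. This contact locus has two components, and they meet.

\end{document}
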